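\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title[Matching for Salem slopes]{Matching of Critical Itineraries for Maps with Salem Slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The map $\beta x+\alpha \bmod 1$ has matching if its two critical orbits meet.
We prove that, for every Salem number $\beta$ of degree at least six, matching fails on a set of $\alpha$ of positive Lebesgue measure.
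This settles the case of Lehmer's number, left open by Bruin, Carminati and Kalle.
The proof shows that the Galois conjugates of the difference of the two orbits behave like a transient random walk.
Matching for almost every $\alpha$ is thus possible only if $\beta$ is a Pisot number or a Salem number of degree four.
\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}

The maps $\beta x+\alpha \bmod 1$ are basic models for Lorenz maps and for expansions in non-integer bases.
Such a map is governed by the orbits of the two endpoints of the unit interval, whose codings give the critical itineraries.
Barnsley, Steiner and Vince~\cite{BSV} determined which pairs of words occur as critical itineraries when there is one discontinuity.
This paper fixes the slope and asks how the two itineraries are related for a typical parameter.

The simplest possibility is that they agree from some place on.
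This is called matching.
It makes the invariant density a step function, and the parameters with matching have the same closure as those that give a subshift of finite type~\cite{SLD}.
Bruin, Carminati and Kalle~\cite{BCK} proved that matching holds for almost every $\alpha$ when $\beta$ is a quadratic Pisot number or the tribonacci number.
The same is conjectured for all Pisot numbers; see also~\cite{BK}.
They also observed matching for Salem numbers, including Lehmer's number, and left open whether it is typical there.

The Salem case is delicate because some conjugates of $\beta$ lie on the unit circle.
The corresponding conjugates of an orbit are neither contracted nor expanded, and they accumulate a bounded error at each step.
Boyd~\cite{Bo} proposed to model them by a random walk.
We prove a form of this model for the difference of two orbits, and we deduce that matching is not typical for any Salem number of degree at least six.

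It is convenient to move the interval instead of the map.
Let $\beta>1$ be a non-integer and $q=\lfloor\beta\rfloor$.
For $t\in\R$, let $W_t=[t,t+1)$ and define
\[
T=T_t:\ W_t\to W_t,\qquad T_t x\equiv\beta x \pmod 1 .
\]
The translation $x\mapsto x-t$ conjugates $T_t$ to $\beta x+\alpha\bmod 1$ with $\alpha=(\beta-1)t$.
We take $0\le\alpha\le\lceil\beta\rceil-\beta$, that is,
\[
t\in\cP:=\big[0,\tfrac{q}{\beta-1}-1\big].
\]
Then the \textbf{digit} $\kappa(x):=\beta x-T_tx$ lies in $\{0,\dots,q\}$.
For $\beta<2$, these are the maps $f_{\beta,p}$ of~\cite{BSV}, with $p=t+1$.
The \textbf{critical orbits} and their difference are
\[
a_n=\lim_{x\downarrow t}T_t^nx,\qquad b_n=\lim_{x\uparrow t+1}T_t^nx,\qquad d_n=b_n-a_n .
\]
We have $d_0=1$ and $d_n=\beta d_{n-1}-e_n$, with integers $|e_n|\le q$.
The \textbf{matching time} $\nu(t)$ is the least $n$ with $d_n=0$, and $\nu(t)=\infty$ if there is none.
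If $t\notin\Q(\beta)$, then neither orbit returns to an endpoint of~$W_t$, because $a_n,b_n\in\beta^nt+\Z[\beta]$.
In this case $d_n=0$ for all $n\ge\nu(t)$.

\section{The conjugate walk} \label{sec:walk}

A \textbf{Pisot number} is an algebraic integer $\beta>1$ whose other conjugates lie in the open unit disk.
For a \textbf{Salem number}, they lie in the closed disk and at least one lies on the circle.
A Salem number is a unit of degree $2k+2$, $k\ge1$, with conjugates $\beta^{\pm1},\gamma_1^{\pm1},\dots,\gamma_k^{\pm1}$, where $|\gamma_i|=1$.
The $p$-th powers of these conjugates are distinct for every $p\ge1$, since otherwise a Galois automorphism would produce a second conjugate of modulus~$\beta$.
Hence none of the numbers $\gamma_i$, $\gamma_i^2$, $\gamma_i\gamma_j^{\pm1}$ ($i\ne j$) is a root of unity.

Let $\beta$ be a Salem number and $m=2k$.
For $w\in\Z[\beta]$, let $w^*$ be its image under $\beta\mapsto\beta^{-1}$, and let $\sigma(w)\in\mathbb{C}^k$ be the vector of its images under $\beta\mapsto\gamma_i$.
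We identify $\mathbb{C}^k$ with $\R^m$, write $u\cdot z$ for the real scalar product, and write $\gamma$ for the rotation $\mathrm{diag}(\gamma_1,\dots,\gamma_k)$.
The norm of a non-zero algebraic integer is a non-zero integer, so
\begin{equation} \label{e:norm}
|w|\,|w^*|\,|\sigma(w)|^m\ge1\qquad(0\ne w\in\Z[\beta]).
\end{equation}

\begin{definition} \label{def:pair}
A \textbf{pair} $(I,d)$ for $T_t$ consists of an open interval $I$ and a real number $d$ with $I\subset W_t$ and $I+d\subset W_t$.
For $x\in I$, set
\[
x_n=T^nx,\qquad y_n=T^n(x+d),\qquad d_n=y_n-x_n .
\]
The pair is \textbf{integral} if $d\in\Z[\beta]$ and $|d^*|\le V:=q\beta/(\beta-1)$.
Its \textbf{conjugate walk} is
\[
Z_n:=\gamma^{-n}\sigma(d_n)\in\R^m .
\]
Probabilities and expectations refer to the uniform distribution of $x$ in~$I$.
\end{definition}

For an integral pair we have $|d_n^*|\le V$ for all~$n$, and the same holds for the critical differences.
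Let $S_n(x)\in\mathbb{C}^k$ have the coordinates $\sum_{j=1}^n\gamma_i^{-j}\kappa(T^{j-1}x)$.
Then
\begin{equation} \label{e:Z}
Z_n=Z_0-S_n(x+d)+S_n(x).
\end{equation}
Thus the walk has bounded steps, and the two orbits meet exactly when it reaches the origin.

\begin{example}[A Pisot slope]
Let $\beta$ be the golden mean and $0<\alpha<2-\beta$.
Then $d_1=1/\beta$ and $d_2=0$, so $\nu=2$.
For any Pisot slope, all conjugates of $d_n$ stay bounded, and $d_n$ takes only finitely many values.
For a Salem slope it has a whole lattice in which to move.
\end{example}

\section{Main results} \label{sec:main}

The proof of the first theorem is completed in Section~\ref{sec:escape}.

\begin{theorem} \label{t:main}
Let $\beta>1$ be neither an integer nor a Pisot number.
\begin{enumerate}
\itemsep.5ex
\item \label{i:six}
If $\beta$ is a Salem number of degree at least six, then $\{t\in\cP:\nu(t)=\infty\}$ has positive Lebesgue measure.
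\item \label{i:four}
If $\beta$ is a Salem number of degree four, then for every $\varepsilon>0$ there is $c_\varepsilon>0$ such that $\{t\in\cP:\nu(t)>n\}$ has measure at least $c_\varepsilon n^{-\varepsilon}$ for all $n\ge1$.
\item \label{i:other}
If $\beta$ is not a Salem number, then $\nu=\infty$ on a subinterval of~$\cP$.
\end{enumerate}
\end{theorem}

The main work lies in the next theorem, which is proved in Section~\ref{sec:rw}.
It says that, far from the origin, the conjugate walk has the mean and covariance of a non-degenerate random walk that is rotation invariant in each coordinate plane.
No transitivity or Markov property of $T_t$ is assumed.

\begin{theorem} \label{t:walk}
Let $\beta$ be a Salem number.
There are positive constants $c_0,C_0,C$ and $C_p$ $(p\ge2)$, depending only on $\beta$ and~$p$, with the following property.
Let $t\in\cP$, and let $(I,d)$ be an integral pair with $R:=|\sigma(d)|\ge C$ and $|I|\ge R^{-5}$.
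Put $N=\lfloor R^{3/2}\rfloor$ and $\Delta=Z_N-Z_0$.
Then
\[
|\E\Delta|\le C\log R,\qquad \E|\Delta|^p\le C_pN^{p/2},\qquad
\big|\tfrac1N\,\E(\Delta\otimes\Delta)-\Sigma\big|\le\frac{C}{(\log R)^{1/14}},
\]
for a matrix $\Sigma$ that acts on the $i$-th coordinate plane of $\mathbb{C}^k$ as a scalar $s_i\in[c_0,C_0]$.
\end{theorem}

\begin{corollary} \label{c:density}
If $\beta x+\alpha\bmod1$ has matching for almost every $\alpha\in[0,\lceil\beta\rceil-\beta]$, or if its invariant density is a step function for almost every such~$\alpha$, then $\beta$ is a Pisot number or a Salem number of degree four.
\end{corollary}

The method also applies to addition in ordinary greedy expansions, which is the case $t=0$.

\begin{corollary} \label{c:greedy}
Let $\beta$ be a Salem number of degree at least six.
There are $a,C>0$ such that, for every non-zero $d\in\Z[\beta]$ with $|d^*|\le V$, the set of $x\in[0,1)\cap[-d,1-d)$ for which the greedy $\beta$-expansions of $x$ and $x+d$ differ in only finitely many digits has measure at most $C|\sigma(d)|^{-a}$.
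\end{corollary}

\begin{remark}
Theorem~\ref{t:main} does not decide whether matching holds almost everywhere for Salem numbers of degree four.
It shows that the matching time then has no finite moment of positive order.
The obstacle is described in Section~\ref{sec:models}.
\end{remark}

\begin{example}[Lehmer's number]
Let $\beta\approx1.17628$ be the largest real root of $x^{10}+x^9-x^7-x^6-x^5-x^4-x^3+x+1$.
The conjugate walk takes place in~$\R^8$.
By Theorem~\ref{t:main}, there is a set of $p$ of positive measure for which the two critical itineraries of $f_{\beta,p}$ differ at infinitely many places.
\end{example}

\section{Large conjugates $=$ random walk} \label{sec:rw}

The plan is as follows.
Up to a small correction, $Z_n$ is a martingale, and it moves in every direction.
Such a martingale cannot concentrate on a sparse set of lattice points.
By~\eqref{e:norm}, the real number $d_n$ then cannot concentrate on a set of small Lebesgue measure.
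So $x_n$ and $y_n$ behave like independent points, and the covariance can be computed.

The letters $c$ and $C$ denote positive constants that may change from line to line.
They do not depend on $t\in\cP$.

\subsection{Counting cuts}
In this subsection, $\beta>1$ is any non-integer.
A point $x$ with $T^jx=t$, $j\ge1$, is a \textbf{cut} of order~$j$.
The \textbf{pieces} of generation~$n$ of a pair $(I,d)$ are the components of the set of $x\in I$ such that neither $x$ nor $x+d$ is a cut of order at most~$n$.
Let $\mathcal{F}_n$ be the $\sigma$-algebra that they generate, and let $I_n$ be the image under $T^n$ of the piece containing~$x$.
Given $\mathcal{F}_n$, the point $x_n$ is uniform in $I_n$, and $(I_n,d_n)$ is again a pair.

Similarly, the \textbf{parameter pieces} of generation~$n$ are the maximal open subintervals of $\cP$ on which $a_j$ and $b_j$ avoid the endpoints of $W_t$ for $1\le j\le n$.
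On such an interval~$J$, the function $a_n$ is affine with slope $\beta^n$, and $d_n$ is constant.
Call $\beta^n|J|$ the \textbf{span} of~$J$.

Functions on $W_t$ are extended by zero, and $\|\varphi\|$ is the total variation on~$\R$.
The transfer operator is $\cL\varphi(y)=\cL_t\varphi(y)=\beta^{-1}\sum_{Tx=y}\varphi(x)$.
The next lemma is a version of the estimates of Lasota and Yorke~\cite{LY} that is uniform in~$t$.

\begin{lemma} \label{l:count}
\begin{enumerate}
\item An interval $I\subset W_t$ contains at most $C(\beta^n|I|+\beta^{n/2})$ cuts of order at most~$n$.
\item A parameter piece of generation $n_0$ and span $\lambda$ contains at most $C(\beta^n\lambda+\beta^{n/2})$ parameter pieces of generation $n_0+n$.
\item $\|\cL^n\varphi\|\le C(\beta^{-n/2}\|\varphi\|+\|\varphi\|_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the orbit of $x\in[t,t+1]$ reaches an endpoint of $W_t$ after $j$ steps, then $\beta^jx-t$ lies in a finite set that depends only on~$j$.
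These points $(t,x)$ therefore lie on finitely many parallel lines of slope~$\beta^{-j}$.
Fix $l$ with $2l+1\le\beta^{l/2}$.
There is $\varepsilon>0$ such that a segment of height at most $\varepsilon$, which is vertical or has slope at least~$1$, contains at most one such point for each $j\le l$.

Let $N_n$ be the number of intervals into which the cuts of order at most $n$ divide~$I$.
Their images under $T^n$ have total length $\beta^n|I|$.
Subdividing the images into intervals of length at most $\varepsilon$ gives
\[
N_{n+l}\le(2l+1)\big(N_n+\beta^n|I|/\varepsilon\big),
\]
and (1) follows by induction.
Part (2) is the same computation, with the graphs of $a_{n_0+n}$ and $b_{n_0+n}$ in place of vertical segments.

Summing over the branches of $T^l$, we get $\beta^l\|\cL^l\varphi\|\le\|\varphi\|+\sum_z(|\varphi(z-)|+|\varphi(z+)|)$, where $z$ runs over the cuts of order at most~$l$.
Divide $W_t$ into equal intervals of length at most~$\varepsilon$.
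Each contains at most $l$ of these cuts, and on each $|\varphi|$ is bounded by its variation there plus $C\|\varphi\|_1$.
Hence $\|\cL^l\varphi\|\le\beta^{-l/2}\|\varphi\|+C\|\varphi\|_1$, and iteration gives~(3).
\end{proof}

By part (1), every pair satisfies
\begin{equation} \label{e:short}
\Prob(|I_n|<\varepsilon)\le C\varepsilon\big(1+\beta^{-n/2}/|I|\big).
\end{equation}
The same bound holds if the pieces are defined by one or three orbits instead of two.
Fix $\delta>0$ such that, in all these cases, $\Prob(|I_n|<\delta)\le1/4$ whenever $\beta^{n/2}|I|\ge1$.

The following lemma is a special case of the stability theorem of Keller and Liverani~\cite{KL}.
We give the short argument.

\begin{lemma} \label{l:res}
Let $|\zeta|\ge1$, where $\zeta$ is not a root of unity.
The operators $(z-\cL_t)^{-1}$ are bounded for $\|\cdot\|$, uniformly in $t\in\cP$ and $z=r\zeta$, $1\le r\le2$.
If $t_i\to t$ and $\varphi_i\to\varphi$ in $L^1$ with $\|\varphi_i\|$ bounded, then $(\zeta-\cL_{t_i})^{-1}\varphi_i\to(\zeta-\cL_t)^{-1}\varphi$ in~$L^1$.
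\end{lemma}

\begin{proof}
By Hofbauer and Keller~\cite{HK}, the spectrum of $\cL_t$ on functions of bounded variation lies in the closed unit disk and meets the circle only in roots of unity.
So the inverses exist.
Suppose that $\|\varphi_i\|=1$ and $\|(z_i-\cL_{t_i})\varphi_i\|\to0$, with $t_i\to t$ and $z_i\to z$.
Then $\|\cL_{t_i}^n\varphi_i-z_i^n\varphi_i\|\to0$ for each~$n$, so Lemma~\ref{l:count}(3) gives $\liminf\|\varphi_i\|_1>0$.
By Helly's theorem, a subsequence converges in $L^1$ to a function $\varphi\ne0$ of bounded variation.
It satisfies $\cL_t\varphi=z\varphi$, a contradiction.
The second claim also follows from Helly's theorem, because every limit point solves the limiting equation.
\end{proof}

\subsection{Martingales}
For the rest of Section~\ref{sec:rw}, $\beta$ is a Salem number.
For an interval $J\subset W_t$, define $F(J)\in\mathbb{C}^k$ by
\[
F(J)_i=\frac1{|J|}\int\kappa\,(\gamma_i-\cL)^{-1}1_J\,dx .
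\]
This is the mean over $J$ of the divergent series $\lim S_n$.
The quantity $|J|F(J)$ is additive in~$J$, and it is continuous in $(t,J)$ by Lemma~\ref{l:res}.
We use the identity
\[
(\gamma_i-\cL)^{-1}=\sum_{j=1}^n\gamma_i^{-j}\cL^{j-1}+\gamma_i^{-n}(\gamma_i-\cL)^{-1}\cL^n .
\]
With Lemmas~\ref{l:count} and~\ref{l:res}, it gives
\begin{equation} \label{e:F}
|F(J)|\le C\big(1+\log\tfrac1{|J|}\big),\qquad \Big|\int S_n\,\varphi\,dx\Big|\le C\|\varphi\| ;
\end{equation}
for the first bound take $n=\lceil2\log_\beta(1/|J|)\rceil$.
If $J$ contains no cut of order at most~$n$, then $\cL^n1_J=\beta^{-n}1_{T^nJ}$, so
\begin{equation} \label{e:cocycle}
F(J)=S_n(x)+\gamma^{-n}F(T^nJ)\qquad(x\in J).
\end{equation}

Let $(I,d)$ be a pair.
For $J\subset I$, put $s(J,d)=F(J+d)-F(J)$.
If $J$ is the piece of generation $n$ that contains~$x$, set
\[
X_n=F(J),\qquad Y_n=F(J+d),\qquad M_n=Y_n-X_n=s(J,d).
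\]
By additivity, these are martingales for $(\mathcal{F}_n)$.
For an integral pair, \eqref{e:Z}--\eqref{e:cocycle} give
\begin{equation} \label{e:ZM}
|Z_n-Z_0+M_n|\le C\big(1+\log\tfrac1{|I_n|}\big).
\end{equation}

We measure how far these martingales move in a direction $u\in\R^m$ by
\[
\omega(I,d,u)=\sup_{J\subset I}|J|\,\big|u\cdot(s(J,d)-s(I,d))\big| ,
\]
and we define $\omega(I,u)$ in the same way with $F$ in place of~$s$.
By~\eqref{e:F}, both are at most $C|u|$.
If $J$ lies in a piece of generation~$n$, then \eqref{e:cocycle} gives
\begin{equation} \label{e:scale}
\omega(J,d,u)=\beta^{-n}\,\omega(T^nJ,d_n,\gamma^nu).
\end{equation}

\begin{lemma} \label{l:osc}
Let $|I|\ge\delta$ and $|u|=1$, and let $I^1,\dots,I^K$ be disjoint subintervals of~$I$.
Then, for all~$n$,
\[
\sum_{l=1}^K\omega(I^l,d,u)\le2\int_I|u\cdot(M_n-M_0)|\,dx+CK\beta^{-n/2}.
\]
The same holds for $\omega(I^l,u)$ and $X_n$.
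\end{lemma}

\begin{proof}
The function $D(J)=|J|\,u\cdot(s(J,d)-M_0)$ is additive.
An interval $J\subset I$ is a union of pieces of generation~$n$ and of at most two further intervals of length at most~$\beta^{-n}$.
By~\eqref{e:F}, we get $|D(J)|\le\int_J|u\cdot(M_n-M_0)|\,dx+C\beta^{-n/2}$.
It remains to note that $\omega(I^l,d,u)\le\sup_{J\subset I^l}|D(J)|+|D(I^l)|$.
\end{proof}

\subsection{Motion in every direction}

\begin{lemma} \label{l:nd}
There is $c>0$ such that $\omega(I,u)\ge c$ whenever $|I|\ge\delta$ and $|u|=1$.
For every sufficiently small $\delta_1>0$, there is $c_1>0$ such that $\omega(I,d,u)\ge c_1$ whenever $|I|\ge\delta$, $|u|=1$ and $\delta_1/\beta\le|d|\le\delta_1$.
\end{lemma}

\begin{proof}
Let $\phi$ be a continuous function on $W_t$ with $\phi(y)-\phi(x)=(y-x)\,u\cdot F((x,y))$.
We claim that there is no interval $I$ on which $\phi$ is a polynomial of degree at most two.
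Suppose that there is.
Then there is $\theta\in\R$ with $u\cdot s(J,w)=\theta w$ whenever $J,J+w\subset I$.
If some $T^n$ maps $J$ and $J+w$ without cuts onto the same interval, then $w\in\Z[\beta]$, and $s(J,w)=\sigma(w)$ by \eqref{e:Z} and~\eqref{e:cocycle}.
So $u\cdot\sigma(w)=\theta w$ for all such~$w$.

Choose a finite family $\mathcal{O}$ of subintervals of $W_t$, containing~$I$, such that every subinterval of length $\delta$ contains a member.
For large $n$ and each $O\in\mathcal{O}$, at least $\frac34\beta^n|O|$ pieces of $O$ have an image of length at least~$\delta$.
Hence, for a fixed large~$n$, each $O\in\mathcal{O}$ has two different subintervals that $T^n$ maps without cuts onto one and the same member of~$\mathcal{O}$.
Following these maps from $I$ until they cycle, we find $O\in\mathcal{O}$ and $n_1,p$ with two properties.
A subinterval of $I$ is mapped onto $O$ by $T^{n_1}$, and two subintervals $J$ and $J+w$ of $O$, $w\ne0$, are mapped onto $O$ by~$T^p$, all without cuts.
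Pull $J$ and $J+w$ back $j$ times along one of these two branches, and then to~$I$.
This gives
\[
u\cdot\gamma^{-n_1-jp}\sigma(w)=\theta\beta^{-n_1-jp}w\qquad(j\ge0).
\]
The right side tends to~$0$.
The numbers $\gamma_i^{\pm p}$ are distinct, so the left side has mean square $\frac12\sum_i|u_i|^2|\sigma(w)_i|^2>0$.
This contradiction proves the claim.

The claim gives $\omega(I,u)>0$, and compactness in $(t,I,u)$ gives the first assertion.
Next suppose that $\omega(I_i,d_i,u_i)=0$ for parameters $t_i$, with $|I_i|\ge\delta$, $|u_i|=1$ and $0\ne d_i\to0$.
We may assume that $t_i$, $I_i$ and $u_i$ converge.
Each function $\phi_i(x+d_i)-\phi_i(x)$ is affine on~$I_i$, so $d_i^{-1}\int_x^{x+d_i}\phi_i$ is a polynomial of degree at most two there.
The $\phi_i$ are equicontinuous by~\eqref{e:F} and, suitably normalized, converge to~$\phi$.
This contradicts the claim.
Thus $\omega(I,d,u)>0$ for all small $d\ne0$, and compactness gives the second assertion.
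\end{proof}

Two orbits can stay very close for a long time, and meanwhile the walk does not move.
The next lemma bounds all such delays by $C\log R$.

\begin{lemma} \label{l:ell}
There are $r,C>0$ with the following property.
Let $R\ge C$, and let $(I,d)$ be an integral pair with $R/2\le|\sigma(d)|\le2R$ and $|I|\ge R^{-8}$.
Then $\E|u\cdot(M_n-M_0)|\ge r$ for all unit vectors $u$ and all $n\ge C\log R$.
\end{lemma}

\begin{proof}
At time $j=\lceil16\log_\beta R\rceil$ we have $|I_j|\ge\delta$ with probability at least $3/4$, and $R/4\le|\sigma(d_j)|\le3R$.
Also $\E|u\cdot(M_n-M_j)|\le2\,\E|u\cdot(M_n-M_0)|$ for $n\ge j$.
It is therefore enough to treat pairs with $|I|\ge\delta$ and $R/4\le|\sigma(d)|\le3R$.

Fix $n_0$ with $\beta^{n_0/2}\delta\ge2$.
Fix a small $\delta_1$, the constant $c_1$ of Lemma~\ref{l:nd}, and then a small $\eta>0$.
For each $n\ge n_0$, choose a piece of generation $n$ whose image pair $(I_n,d_n)$ has $|I_n|\ge\delta$, and put $u_n=\gamma^nu$.
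By the pigeonhole principle, there are $n_0\le n<n'\le n_1$, with $n_1$ depending only on these constants, such that
\[
I^\circ:=I_n\cap I_{n'}\ \text{has length}\ \ge\delta/2,\qquad |d_{n'}-d_n|\le\delta_1\beta^{-n_0},\qquad |u_{n'}-u_n|\le\eta .
\]
Put $\varepsilon=d_{n'}-d_n$.
Then $\sigma(\varepsilon)=(\gamma^{n'}-\gamma^n)\sigma(d)+O(n_1)$.
As no $\gamma_i$ is a root of unity, $\varepsilon\ne0$ for large~$R$, and then $|\varepsilon|\ge cR^{-m}$ by~\eqref{e:norm}.
Choose $j$ with $\delta_1/\beta<\beta^j|\varepsilon|\le\delta_1$.
Then $j\ge n_0$ and $\beta^j\le CR^m$.

Divide $I^\circ$ into pieces of generation $j$ for the three orbits of $x$, $x+d_n$ and $x+d_{n'}$.
The pieces with an image of length at least $\delta$ cover three quarters of~$I^\circ$.
By Lemma~\ref{l:count}, the set of $x$ for which a cut of order at most $j$ separates $x+d_n$ from $x+d_{n'}$ has measure at most $C\beta^j|\varepsilon|\,|I^\circ|\le|I^\circ|/4$, if $\delta_1$ is small.
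Let $I^1,\dots,I^K$ be the pieces that have a long image and on which no such separation occurs.
They cover half of~$I^\circ$, so $\beta^j\delta/4\le K\le\beta^j/\delta$.

We have $s(J+d_n,\varepsilon)=s(J,d_{n'})-s(J,d_n)$.
By Lemma~\ref{l:nd} and~\eqref{e:scale},
\[
c_1\beta^{-j}\le\omega(I^l+d_n,\varepsilon,u_{n'})\le\omega(I^l,d_{n'},u_{n'})+\omega(I^l,d_n,u_n)+C\eta\beta^{-j}.
\]
The last term bounds $\omega(I^l,d_n,u_{n'}-u_n)$.
Take $\eta$ with $C\eta\le c_1/2$, and sum over~$l$.
Then one of $\sum_l\omega(I^l,d_n,u_n)$ and $\sum_l\omega(I^l,d_{n'},u_{n'})$ is at least $c_1\delta/16$.
Pulling back by $T^n$ or $T^{n'}$, we obtain $K\le CR^m$ disjoint subintervals of $I$ for which the sum of the values $\omega(\cdot,d,u)$ is at least $c_1\delta\beta^{-n_1}/16$.
Lemma~\ref{l:osc} completes the proof.
\end{proof}

\subsection{Spreading of martingales}
The next lemma is a discrete form of Krylov's estimate~\cite[Chapter~2]{Kr}.
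The proof is the gradient-image argument of Aleksandrov, applied to an optimal transport potential.
We write $B(z,r)$ for a closed ball.

\begin{lemma} \label{l:spread}
Let $(U_j)$ be a square integrable martingale in $\R^m$ with $U_0=0$.
Assume that the conditional expectation of $|u\cdot(U_{j+1}-U_j)|$, given the past, is at least $r$ for all $j$ and all unit vectors~$u$.
Let $\mu_j$ be the law of~$U_j$.
Then
\[
\sum_{j<J}\E\Big[\mu_j\big(B(U_j,r/16)\big)^{1/m}\Big]\le\frac Cr\,\E|U_J| ,
\]
where $C$ depends only on~$m$.
\end{lemma}

\begin{proof}
Let $\xi$ be uniform in the unit ball.
For a law $\mu$ with finite second moment, let $\mathcal{T}(\mu)$ be the maximum of $\E(U\cdot\xi)$ over all couplings in which $U$ has law~$\mu$.
Then $\mathcal{T}(\mu_0)=0$ and $\mathcal{T}(\mu_J)\le\E|U_J|$.
By duality~\cite[Theorems 2.9 and 2.12]{Vi}, $\mathcal{T}(\mu)$ is the minimum of $\int\phi\,d\mu+\E\phi^*(\xi)$ over convex functions~$\phi$, where $\phi^*$ is the Legendre transform.
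There is a $1$-Lipschitz minimizer $\phi_\mu$, and in an optimal coupling $\xi$ is a subgradient of $\phi_\mu$ at~$U$.
In particular,
\begin{equation} \label{e:dual}
\mathcal{T}(\mu')-\mathcal{T}(\mu)\ge\int\phi_{\mu'}\,d\mu'-\int\phi_{\mu'}\,d\mu .
\end{equation}

For a convex function $\phi$ with subgradient $v$ at~$z$, put $\psi(y)=\phi(z+y)-\phi(z)-v\cdot y\ge0$ and $h(z)=\E\psi(r\xi/2)=\E\phi(z+r\xi/2)-\phi(z)$.
Let $D$ be a centered random vector with $\E|u\cdot D|\ge r$ for all unit~$u$.
The compact convex set $\{\E(wD):|w|\le1\}$ has support function $\E|u\cdot D|$, so it contains $B(0,r)$.
Thus each $y\in B(0,r/2)$ equals $\E(\frac{1+w}2D)$ for some random variable $|w|\le1$.
Since $\psi(0)=0$ and $\psi\ge0$, Jensen's inequality gives $\psi(y)\le\E\psi(D)$.
Hence $\E\phi(z+r\xi/2)\le\E\phi(z+D)$.

Let $\mu_j'$ be the law of $U_j+r\xi/2$, with $\xi$ independent of~$U_j$.
We have just shown that $\int\phi\,d\mu_j'\le\int\phi\,d\mu_{j+1}$ for convex~$\phi$.
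Using~\eqref{e:dual} twice, we get
\[
\mathcal{T}(\mu_{j+1})-\mathcal{T}(\mu_j)\ge\mathcal{T}(\mu_j')-\mathcal{T}(\mu_j)\ge\E h(U_j),
\]
where $h$ is now formed with $\phi=\phi_{\mu_j'}$.
As $\psi$ is convex and non-negative, $\psi\le2^mh(z)$ on $B(0,r/4)$.
So all subgradients of $\phi$ on $B(z,r/8)$ lie within $Ch(z)/r$ of~$v$.
The optimal coupling then gives
\[
\big(Ch(z)/r\big)^m\ge\mu_j'\big(B(z,r/8)\big)\ge8^{-m}\mu_j\big(B(z,r/16)\big).
\]
Summation over $j$ proves the lemma.
\end{proof}

\subsection{Independent points}
For $\ell\ge1$ and $x,y\in W_t$, let
\[
\Xi(x,y)=\sum_{n<\ell^6}\Theta_n,\qquad\Theta_n=\gamma^{-n}S_\ell(T^nx)\otimes\gamma^{-n}S_\ell(T^ny).
\]
The trivial bound is $|\Theta_n|\le C\ell^2$.

\begin{lemma} \label{l:ld}
There is $C_1$ such that $\mathcal{B}:=\{(x,y)\in W_t^2:|\Xi(x,y)|>C_1\ell^6\}$ has area at most $Ce^{-c\ell}$.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be independent and uniform in~$W_t$.
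Let $\mathcal{G}_n$ be generated by their first $n$ digits, and let it be trivial for $n\le0$.
For $n\ge\ell$, given $\mathcal{G}_{n-\ell}$, the points $T^{n-\ell}x$ and $T^{n-\ell}y$ are independent and uniform in two intervals.
By~\eqref{e:short}, both intervals have length at least $\beta^{-\ell/2}$, except with probability $C\beta^{-\ell/2}$.
In that case the conditional densities of $T^nx$ and $T^ny$ have variation at most~$C$, by Lemma~\ref{l:count}(3).
This is also true for $n<\ell$.
By independence and~\eqref{e:F}, outside a set of area $C\ell^6\beta^{-\ell/2}$ we have $|\E(\Theta_n\mid\mathcal{G}_{n-\ell})|\le C$ for all $n<\ell^6$.

The matrix $\Theta_n$ is $\mathcal{G}_{n+\ell}$-measurable.
So, as $n$ runs through a residue class modulo $2\ell$, the terms $\Theta_n-\E(\Theta_n\mid\mathcal{G}_{n-\ell})$ are martingale differences.
There are at most $\ell^5$ of them, each bounded by $C\ell^2$.
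By Azuma's inequality, their sum exceeds $\ell^5$ in norm with probability at most $Ce^{-c\ell}$.
Summing over the $2\ell$ classes proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{t:walk}}
Put $n_0=\lceil10\log_\beta R\rceil$ and $\ell=\lfloor(\log R)^{1/7}\rfloor$.
Then $\beta^{n_0/2}|I|\ge1$.

\emph{Step 1: moments.}
By \eqref{e:short} and~\eqref{e:F}, the $L^p$ norms of $F(I_n)$ and $F(I_n+d_n)$ are at most $C_p$ for $n\ge n_0$, and at most $C_p\log R$ for all~$n$.
By~\eqref{e:cocycle}, the increments of $X_n$ and $Y_n$ satisfy the same bounds.
Burkholder's inequality and~\eqref{e:ZM} give
\begin{equation} \label{e:mom}
\|M_n-M_0\|_{L^p}+\|Z_n-Z_0\|_{L^p}\le C_p\sqrt N\qquad(n\le2N).
\end{equation}
Moreover $\Delta+M_N-M_0$ has $L^2$ norm $O(\log R)$.
This proves the first two assertions and reduces the third to the covariance of $M_N-M_0$.

\emph{Step 2: the differences $d_n$ avoid small sets.}
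Let $\mathcal{D}\subset\R$ be a set whose $R^{-1/2}$-neighborhood has measure at most $Ce^{-c\ell}$.
We show that
\begin{equation} \label{e:avoid}
\frac1N\sum_{n<N}\Prob(d_n\in\mathcal{D})\le\frac C{\ell^2}.
\end{equation}
Let $L=\lceil C\log R\rceil$, with $C$ as in Lemma~\ref{l:ell}, and $J=\lceil N/L\rceil$.
Stop at the first $j$ for which $|I_{jL}|<R^{-8}$ or $|Z_{jL}-Z_0|>R/2$.
By~\eqref{e:short}, and by~\eqref{e:mom} with $p=10$, this happens for some $j\le J$ with probability at most $C/R$.
Set $U_j=M_{jL}-M_0$ up to the stopping time.
Afterwards, continue $U_j$ with independent steps that are uniform on a sphere of sufficiently large constant radius.
By Lemma~\ref{l:ell}, the martingale $(U_j)$ satisfies the hypothesis of Lemma~\ref{l:spread}, and $\E|U_J|^2\le CN$.
Writing $g_j=\E[\mu_j(B(U_j,r/16))^{1/m}]$, we obtain
\begin{equation} \label{e:g}
\frac1N\sum_{n<N}g_{\lfloor n/L\rfloor}\le\frac{CL}{\sqrt N}.
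\end{equation}

Fix $n<N$, and put $j=\lfloor n/L\rfloor$ and $\rho=\ell^2\sqrt N$.
Except with probability $C\ell^{-4}$, we have not stopped by step~$j$, and $|Z_n-Z_0|\le\rho$.
Then $|Z_n-Z_0+U_j|\le CL$ by~\eqref{e:ZM}.
Consider the numbers $w\in\Z[\beta]$ with $|w^*|\le V$ and $|\gamma^{-n}\sigma(w)-Z_0|\le\rho$.
By~\eqref{e:norm}, any two of them differ by at least $c\rho^{-m}$, and this is smaller than $R^{-1/2}$.
So at most $Ce^{-c\ell}\rho^m$ of them lie in~$\mathcal{D}$.
Consequently, if $d_n\in\mathcal{D}$ and the exceptional event does not occur, then $U_j$ lies in one of at most $Ce^{-c\ell}(\rho L)^m$ fixed sets of diameter at most $r/16$.

Those sets whose $\mu_j$-measure is at most $(\ell^2L/\sqrt N)^m$ have total measure at most $Ce^{-c\ell}(\ell^2L)^{2m}$.
This is $O(\ell^{-2})$, because $L=O(\ell^7)$.
By Markov's inequality, the union of the other sets has measure at most $g_j\sqrt N/(\ell^2L)$.
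Now \eqref{e:g} gives~\eqref{e:avoid}.

\emph{Step 3: reduction to short windows.}
Put $A_n=\gamma^{-n}S_\ell(x_n)$ and $B_n=\gamma^{-n}S_\ell(y_n)$.
From now on, sums over $n$ run over $n_0\le n<N$.
Martingale increments are orthogonal, so
\[
\E(M_N-M_0)^{\otimes2}=\frac1\ell\sum_n\E(M_{n+\ell}-M_n)^{\otimes2}+O(\log^3R),
\]
and likewise for~$X$.
The vectors $X_{n+\ell}-X_n$ and $Y_{n+\ell}-Y_n$ have $L^2$ norm $O(\sqrt\ell)$.
By~\eqref{e:cocycle}, they differ from $A_n$ and $B_n$ by $O(1)$ in~$L^2$.
Hence
\begin{equation} \label{e:window}
\begin{aligned}
\E(M_N-M_0)^{\otimes2}&=\frac1\ell\sum_n\E(B_n-A_n)^{\otimes2}+O(N/\sqrt\ell),\\
\E(X_N-X_0)^{\otimes2}&=\frac1\ell\sum_n\E A_n^{\otimes2}+O(N/\sqrt\ell).
\end{aligned}
\end{equation}

\emph{Step 4: the terms with one orbit.}
Let $\varphi=1_I/|I|$, so that $\|\cL^n\varphi\|\le C$ for $n\ge n_0$.
The expectation of $(A_n)_i(A_n)_j$, or of $(A_n)_i\overline{(A_n)_j}$ with $i\ne j$, has the form $\zeta^{-n}\int f\,\cL^n\varphi\,dx$.
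Here $|f|\le C\ell^2$, and $\zeta=\gamma_i\gamma_j^{\pm1}$ is not a root of unity.
Summing the geometric series with Lemma~\ref{l:res} shows that its sum over $n$ is $O(\ell^2)$.
Therefore $\ell^{-1}\sum_n\E A_n^{\otimes2}=N\Sigma^X+O(\ell)$, where $\Sigma^X$ acts on the $i$-th plane as a scalar $s_i^X\in[0,C]$.
In the same way, $B_n$ gives a matrix~$\Sigma^Y$.

For $n\ge n_0$ we have $|I_n|\ge\delta$ with probability at least $3/4$.
By Lemmas \ref{l:osc} and~\ref{l:nd}, there is a constant $n_2$ such that $\E|u\cdot(X_{n+n_2}-X_n)|^2\ge c$ for all unit~$u$ and $n\ge n_0$.
By orthogonality, $\E|u\cdot(X_N-X_0)|^2\ge cN$.
So $s_i^X\ge c$ for large~$R$, by~\eqref{e:window}.
Put $\Sigma=\Sigma^X+\Sigma^Y$.

\emph{Step 5: the mixed terms.}
It remains to show that $\sum_n\E(A_n\otimes B_n)=O(N)$.
Grouping $\ell^6$ consecutive terms and using the set $\mathcal{B}$ of Lemma~\ref{l:ld}, we get
\[
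\Big|\sum_n\E(A_n\otimes B_n)\Big|\le\ell^{-6}\sum_n\E|\Xi(x_n,y_n)|+O(\ell^8)\le CN+C\ell^2\sum_n\Prob\big((x_n,y_n)\in\mathcal{B}\big).
\]
For real~$w$, let $b(w)$ be the measure of $\{x:(x,x+w)\in\mathcal{B}\}$.
Then $\int b\le Ce^{-c\ell}$.
Membership in $\mathcal{B}$ depends only on the first $\ell^6+\ell$ digits of both points.
By Lemma~\ref{l:count}, $b$ is therefore Lipschitz with constant $C\beta^{\ell^6+\ell}=R^{o(1)}$.
So the $R^{-1/2}$-neighborhood of $\mathcal{D}=\{b>\ell^{-4}\}$ lies in $\{b>\ell^{-4}/2\}$, and \eqref{e:avoid} applies to~$\mathcal{D}$.
Given $\mathcal{F}_n$, the number $d_n$ is fixed and $x_n$ is uniform in~$I_n$.
Hence
\[
\Prob\big((x_n,y_n)\in\mathcal{B}\big)\le\Prob(d_n\in\mathcal{D})+\Prob(|I_n|<\ell^{-2})+\ell^{-2}.
\]
By \eqref{e:avoid} and~\eqref{e:short}, the sum over $n$ is $O(N/\ell^2)$.
Thus \eqref{e:window} gives $\E(M_N-M_0)^{\otimes2}=N\Sigma+O(N/\sqrt\ell)$, which proves the theorem.

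\section{Escape of the critical orbits} \label{sec:escape}

\subsection{Kneading series}
To apply Theorem~\ref{t:walk}, we need parameters at which $\sigma(d_n)$ is large.
Their existence is a global fact, since $d_n$ is bounded on any interval where the matching time is bounded.
We obtain it from the kneading series
\[
K_t(z)=1-\sum_{n\ge1}e_nz^{-n}\qquad(|z|>1).
\]
If $\zeta$ is a conjugate of~$\beta$, then the $n$-th partial sum at $z=\zeta$ is $\zeta^{-n}$ times the corresponding conjugate of~$d_n$.
We use the following theorem of Feng~\cite{Fe}, which builds on~\cite{AK}.
If $1<\beta<q+1$ and $\beta$ is not a Pisot number, then the values at $\beta$ of the polynomials with coefficients in $\{-q,\dots,q\}$ are dense in~$\R$.

\begin{lemma} \label{l:K}
Let $\beta>1$ be neither an integer nor a Pisot number.
Let $\zeta\ne\beta$ satisfy $|\zeta|\ge1$ and not be a root of unity.
Then $\int_\cP|K_t(r\zeta)|\,dt$ does not tend to $0$ as $r\downarrow1$.
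\end{lemma}

\begin{proof}
Let $z=r\zeta$, $1<r\le2$.
Define $G_t(x)=\sum_{n\ge1}\kappa(T_t^{n-1}x)z^{-n}$ on~$W_t$, and extend it to $\R$ by $G_t(x+1)=G_t(x)+1$.
Then $G_t$ is right continuous, and
\begin{equation} \label{e:G}
G_t(\beta x)=zG_t(x)\qquad(x\in W_t).
\end{equation}
Let $t<t'<t+1$ be in~$\cP$.
The function $E=G_{t'}-G_t$ is bounded and $1$-periodic.
On $W_{t'}$ it satisfies $zE=E\circ T_{t'}+\chi$, where $\chi(x)=G_t(\beta x)-zG_t(x)$ vanishes for $x<t+1$.
For a smooth $1$-periodic function~$\psi$, iteration and Lemma~\ref{l:res} give
\[
\Big|\int_{W_{t'}}E\psi\,dx\Big|=\Big|\int\chi\,(z-\cL_{t'})^{-1}(\psi1_{W_{t'}})\,dx\Big|\le C_\psi\int_{t+1}^{t'+1}|\chi|\,dx ,
\]
with $C_\psi$ independent of~$r$.
If $t\notin\Q(\beta)$, then $G_t$ is continuous at $\beta(t+1)$.
By~\eqref{e:G}, as $x\downarrow t+1$ we then have
\[
\chi(x)\to z\big(G_t(t+1-0)-G_t(t)-1\big)=-zK_t(z).
\]
For fixed~$z$, the function $\chi$ is bounded uniformly in~$t$.
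So $t\mapsto\int_0^1G_t\psi\,dx$ is Lipschitz, and its derivative is at most $C_\psi|zK_t(z)|$ in modulus almost everywhere.

We have $\int_{W_t}G_t\psi\,dx=\int\kappa\,(z-\cL_t)^{-1}(\psi1_{W_t})\,dx$.
By Lemma~\ref{l:res}, each $G_t$ therefore converges to a distribution as $r\downarrow1$.
Suppose that the lemma is false.
Then the limit $G$ does not depend on $t\in\cP$.
Its derivative $H$ is $1$-periodic with mean~$1$.
By~\eqref{e:G}, it satisfies $\beta H(\beta x)=\zeta H(x)$ on the union $O=(0,\frac q{\beta-1})$ of the interiors of the intervals~$W_t$.

For $0\le j\le q$, the map $x\mapsto(x+j)/\beta$ sends $O$ into itself, and $H((x+j)/\beta)=(\beta/\zeta)H(x)$ on~$O$.
Iterating, we get
\[
H\Big(\beta^{-n}\big(x+\textstyle\sum_{i<n}j_i\beta^i\big)\Big)=(\beta/\zeta)^nH(x)\qquad\text{on }O
\]
for all digits $j_i\in\{0,\dots,q\}$.
Comparing two digit strings shows that $H(x+y)=H(x)$ on $O\cap(O-y)$, whenever $y=\sum(j_i-j_i')\beta^i$.
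These $y$ are dense by Feng's theorem, so $H$ is constant on~$O$.
As $O$ is longer than the period, $H=1$.
This gives $\beta=\zeta$, a contradiction.
\end{proof}

\subsection{Transience}
Let $\beta$ be a Salem number.
The \textbf{height} of a parameter piece of generation~$n$ is $R=|\sigma(d_n)|$.
Call the piece \textbf{$R_0$-large} if $R\ge R_0$ and its span is at least~$R^{-4}$.
The next proof uses Lyapunov functions in the manner of Lamperti~\cite{Lam}; the condition on the trace appears in~\cite{PPS}.

\begin{lemma} \label{l:escape}
\begin{enumerate}
\item
Let $k\ge2$.
There are $a,R_0>0$ such that, in every $R_0$-large parameter piece of height~$R$, the proportion of parameters with $\nu<\infty$ is at most $(R_0/R)^a$.
\item
Let $k=1$ and $0<a\le1$.
There is $R_0$ such that, if a $2R_0$-large parameter piece exists, then $\{\nu>n\}$ has measure at least $c\,n^{-2a}$ for some $c>0$ and all $n\ge1$.
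\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), put $a=c_0/C_0\le1$ and $b=-a$.
In case (2), put $b=a$.
Give a parameter piece of height $R$ the value $R^b$ if it is $R_0$-large, and the value $R_0^b$ otherwise.
Let $J$ be an $R_0$-large piece of generation~$n$ and height~$R$, and let $N=\lfloor R^{3/2}\rfloor$.
Choose $t'$ uniformly in~$J$, and let $J'$ be the piece of generation $n+N$ that contains it.
We claim that, if $R_0$ is large enough, the expected value of $J'$ is at most $R^b$ in case~(1) and at least $R^b$ in case~(2).

First we freeze the parameter.
Fix $t\in J$.
We have $|t'-t|\le\beta^{-n}$, and $n\ge cR$ because the walk has bounded steps.
The point $x=a_n(t')$ is uniform in an interval of length at least~$R^{-4}$.
Remove a segment of length $\beta^{-n}$ from both ends of this interval, and call the rest~$I$.
Then $(I,d_n)$ is an integral pair for $T_t$ with $|I|\ge R^{-5}$.
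If the $T_t$-orbits of $x$ and $x+d_n$ stay farther than $\beta^{-n}$ from the endpoints of $W_t$ for $N$ steps, then they are also $T_{t'}$-orbits.
In that case the height of $J'$ is $|Z_0+\Delta|$, with $Z_0=\sigma(d_n)$ and $\Delta$ as in Theorem~\ref{t:walk}.
The functions $\cL^j1_{W_t}$ are uniformly bounded, so this fails with probability at most $CNR^5\beta^{-n}$.

By Theorem~\ref{t:walk}, $|\Delta|>R/2$ has probability $O(R^{-10})$.
By Lemma~\ref{l:count}(2), the span of $J'$ is less than $(R/2)^{-4}$ with probability $O(R^{-4})$.
The value of $J'$ is always $O(R^{3/2})$.
So the three exceptional events contribute $O(R^{-5/2})=o(NR^{b-2})$ to its expectation.
Outside them, the value of $J'$ is $|Z_0+\Delta|^b$, unless the height is less than~$R_0$.
In the latter case it is smaller than this if $b<0$, and larger if $b>0$.

With $u=Z_0/R$, Taylor's formula and Theorem~\ref{t:walk} give
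\[
\E\big(|Z_0+\Delta|^b\,;\,|\Delta|\le R/2\big)-R^b=\tfrac b2\,NR^{b-2}\big(\operatorname{tr}\Sigma+(b-2)\,u\cdot\Sigma u+o(1)\big).
\]
Indeed, the first-order term is $O(R^{b-1}\log R)$, and the remainder is $O(R^{b-3}N^{3/2})$.
If $k\ge2$, then $\operatorname{tr}\Sigma\ge2\max s_i+2c_0$, so the bracket is at least $2c_0-aC_0+o(1)=c_0+o(1)$.
If $k=1$, then the bracket equals $as_1+o(1)$.
This proves the claim.

Iterate the passage from $J$ to $J'$, and stop at the first piece that is not $R_0$-large.
Outside a countable set, a parameter for which the process never stops has $\nu=\infty$.
In case (1), the values form a positive supermartingale that starts at $R^{-a}$ and equals $R_0^{-a}$ when stopped.
So the process stops with probability at most $(R_0/R)^a$.

In case (2), start from a piece of height $R\ge2R_0$, and stop also when the height exceeds a given $R'>R$.
The values form a submartingale bounded by $CR'^{\,2a}$.
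Let $\pi$ be the probability that the process never stops or reaches a height above~$R'$.
Then $R^a\le R_0^a+C\pi R'^{\,2a}$, so $\pi\ge cR'^{\,-2a}$.
On this event $\nu\ge cR'$, because $|\sigma(d_j)|\le C(j+1)$.
This proves~(2).
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Let $\beta$ be a Salem number.
If $\{\nu=\infty\}$ has positive measure, there is nothing to prove.
So assume that $\nu<\infty$ almost everywhere in~$\cP$.
We claim that $R_1$-large parameter pieces exist for every~$R_1$.

If not, then for large~$R$ every piece of height at least $R$ has span less than~$R^{-4}$.
There are at most $C\beta^n$ pieces of generation~$n$, so $\{t:|\sigma(d_n)|\ge R\}$ has measure at most $CR^{-4}$, uniformly in~$n$.
Thus the functions $\sigma(d_n)$ are bounded in $L^2(\cP)$.
They tend to $0$ almost everywhere, hence in~$L^1$.
Abel summation gives
\[
K_t(r\gamma_1)=(1-1/r)\sum_{n\ge0}(r\gamma_1)^{-n}\sigma(d_n)_1 ,
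\]
so $\int_\cP|K_t(r\gamma_1)|\,dt\to0$ as $r\downarrow1$.
This contradicts Lemma~\ref{l:K} and proves the claim.

For $k\ge2$, the claim and Lemma~\ref{l:escape}(1) contradict our assumption, which proves~(\ref{i:six}).
For $k=1$, the claim and Lemma~\ref{l:escape}(2) prove~(\ref{i:four}).

Now let $\beta$ be neither a Pisot nor a Salem number.
If $\beta$ is not an algebraic integer, then $d_n\ne0$ for all $n$ and~$t$.
Otherwise $\beta$ has a conjugate $\zeta\ne\beta$ with $|\zeta|>1$.
By Lemma~\ref{l:K} and dominated convergence, $K_t(\zeta)\ne0$ for some $t\in\cP\setminus\Q(\beta)$.
Each $e_n$ is constant near this~$t$, so $K_{t'}(\zeta)\ne0$ for all $t'$ in an interval.
On the other hand, suppose that $\nu(t')<\infty$.
After they meet, the two critical orbits either stay together or return simultaneously to the two endpoints.
So $d_n$ takes finitely many values, and the partial sums of $K_{t'}(\zeta)$ tend to~$0$.
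This proves~(\ref{i:other}).

\subsection{Proof of Corollaries~\ref{c:density} and~\ref{c:greedy}}
By Parry~\cite{Pa}, the invariant density of $T_t$ is proportional to $\sum_{n\ge0}\beta^{-n}(1_{\{x<b_n\}}-1_{\{x<a_n\}})$.
If $t\notin\Q(\beta)$ and $\nu(t)=\infty$, then all the points $a_n,b_n$ are distinct, so the density has infinitely many jumps.
Corollary~\ref{c:density} now follows from Theorem~\ref{t:main}.

For Corollary~\ref{c:greedy}, let $I=(0,1)\cap(-d,1-d)$ and $R=|\sigma(d)|$.
The bound is trivial if $R$ is bounded or $|I|<R^{-4}$.
Otherwise repeat the proof of Lemma~\ref{l:escape}(1) for the pieces of the pair $(I,d)$ at $t=0$.
The span is replaced by $|I_n|$, Lemma~\ref{l:count}(2) is replaced by~\eqref{e:short}, and no freezing of the parameter is needed.

\section{Random walk models} \label{sec:models}

Schmidt~\cite{Sc} conjectured that every element of $\Q(\beta)\cap[0,1)$ has an eventually periodic expansion when $\beta$ is a Salem number.
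In~\cite{Bo}, Boyd modeled the conjugates of the orbit of $1$ by a random walk in dimension~$2k$, and predicted that periodicity can fail from degree eight on.
Periodicity only requires the orbit to meet itself, whereas matching requires the walk to reach the origin.
This is why the threshold in Theorem~\ref{t:main} is degree six, in agreement with P\'olya's theorem.
Our results concern Lebesgue measure, and they say nothing about the countable set in Schmidt's conjecture.

Papanicolaou and Varadhan~\cite{PV} and Lawler~\cite{La} used the Aleksandrov estimate to show that, for a driftless motion in a random environment, the environment seen from the particle has an absolutely continuous invariant law.
Step~2 of the proof of Theorem~\ref{t:walk} follows this idea.
Here the environment is the real number~$d_n$, and the norm inequality~\eqref{e:norm} takes the place of a random environment.
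The correction of a Birkhoff sum to a martingale goes back to Gordin~\cite{Go}.

In degree four the walk is planar, which is the borderline case.
The numerical evidence in~\cite{BCK} suggests that matching holds almost everywhere for the Salem root of $x^4-x^3-x^2-x+1$.
To prove recurrence with a Lyapunov function, one needs the covariance to be isotropic up to an error of order $1/\log R$; see~\cite{Lam}.
The error in Theorem~\ref{t:walk} is larger than this, and the quartic case remains open.

\end{document}
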